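\documentclass[11pt,letterpaper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[Holomorphic expanding maps without Gromov's theorem]
{Holomorphic expanding maps without Gromov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of Zhang's theorem that, up to biholomorphism,
the holomorphic expanding maps of compact connected complex manifolds are
affine endomorphisms of complex infra-nilmanifolds. The nilpotent group is
obtained as a matrix group by a trace computation. Gromov's polynomial growth
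theorem, the Shub--Franks conjugacy and the Bochner--Montgomery theorem are
not used.
\end{abstract}

\maketitle

\section{Introduction}

A $C^1$ self-map $f$ of a closed connected manifold is \emph{expanding} if, for
some Riemannian metric and some $\lambda>1$, every tangent vector $v$ satisfies
\[
  \|Df(v)\|\geq\lambda\|v\|.
\]
By the work of Shub, Franks and Gromov \cite{Shu69,Fra70,Gro81}, such a map has
a topological model which is an affine endomorphism of an infra-nilmanifold;
see also \cite{Dek12}. The deep step in this classification is Gromov's theorem
that finitely generated groups of polynomial growth are virtually nilpotent.
Zhang recently showed that for holomorphic maps both the model and the
conjugacy are holomorphic.

\begin{mainthm}[Zhang \cite{Zha26}]\label{main}
Suppose that $X$ is a compact connected complex manifold and that
$f\colon X\to X$ is holomorphic and expanding. Then $X$ admits a biholomorphism
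$h$ onto a complex infra-nilmanifold $N$ for which $\alpha=h\circ f\circ h^{-1}$
is a holomorphic affine expanding endomorphism of $N$.
\end{mainthm}

Here an infra-nilmanifold is a compact quotient $\Pi\backslash G$, where $G$ is
a connected, simply connected nilpotent Lie group, and
$\Pi\subset G\rtimes\Aut(G)$ acts freely and properly discontinuously and has
finite image in $\Aut(G)$. It is complex if $G$ is given an integrable complex
structure preserved by $\Pi$ and by all left translations.

Zhang starts from the topological classification, shows that the translations
of $G$ act holomorphically on the universal cover $\wt X$, and deduces the
smoothness of the conjugacy from the Bochner--Montgomery theorem \cite{BM45}.
That deduction is brief, but it rests on the whole of the Shub--Franks--Gromov
theory. The simplification offered here is to remove all of these inputs. We
use only textbook facts about holomorphic functions, compact operators and
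matrix groups.

The proof has three steps. First, the holomorphic functions on $\wt X$ of a
fixed polynomial growth form a finite-dimensional space, and they embed $\wt X$
in a vector space on which the deck group $\Pi$ and a lift $F$ of $f$ act
linearly. Second, every lift $\gamma F^n$ of $f^n$ has a fixed point, so
$\tr(\gamma F^n)$ takes finitely many values as $\gamma$ ranges over $\Pi$. By
the Cayley--Hamilton theorem, a subgroup of finite index in $\Pi$ is then
unipotent. Third, the elements of its Zariski closure that preserve $\wt X$ act
simply transitively on $\wt X$. They form the group $G$. Since $G$ acts by
complex linear maps, there is no regularity to improve.

Several of these ideas have precedents. The use of the contraction $F^{-1}$
goes back to Shub \cite{Shu69}, and shrinking a lattice by $F^{-n}$ to obtain a
dense set is also the key step in \cite{Zha26}. Ornea and Verbitsky
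\cite{OV17,OV22} linearize a single holomorphic contraction by means of a
compact operator, and Lemma~\ref{embedding} follows their method. Growth
estimates are what allow us to linearize the deck group as well. Representing a
group on functions of polynomial growth is the strategy of Kleiner's proof of
Gromov's theorem \cite{Kle10}, where the functions are harmonic. The finiteness
used in the second step is that of the Reidemeister numbers of the maps $f^n$.
Der\'e \cite[Theorem~3.12]{Der21} derived virtual nilpotence from such
finiteness for virtually polycyclic groups. Exploiting a finite set of traces
is a classical device of Burnside.

\section{Proof of Theorem \ref{main}}

We may assume that $\dim X>0$. Lift the metric to $\wt X$. The deck group $\Pi$
acts on this complete manifold freely, properly discontinuously and cocompactly
by holomorphic isometries. Since $f$ is a covering, a lift
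$F\colon\wt X\to\wt X$ of $f$ is biholomorphic, and
$F\Pi F^{-1}\subseteq\Pi$. With $\Lambda=\max\|Df\|$, we have
\[
  \lambda\, d(x,y)\leq d(Fx,Fy)\leq\Lambda\, d(x,y).
\]
Thus $F^{-1}$ is a contraction. Let $x_0$ be its fixed point, and write
$|x|=d(x_0,x)$. After rescaling the metric, the ball $B=\{|x|<1\}$ is
relatively compact in a holomorphic chart.

Let $E$ be the Banach space of bounded holomorphic functions on $B$ that vanish
at $x_0$. As $F^{-1}(B)$ is relatively compact in $B$, Montel's theorem shows
that $Tu=u\circ F^{-1}$ is a compact operator on $E$. For $r>0$, let $E_r$ be
the sum of its generalized eigenspaces for eigenvalues of modulus at least $r$.
By the Riesz theory of compact operators \cite[Chapter~VII]{Con90}, $E_r$ is
finite-dimensional and has a closed invariant complement $E_r'$ on which $T$
has spectral radius less than $r$. In particular,
\begin{equation}\label{riesz}
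  E=E_r\oplus E_r',\qquad r^{-n}\bigl\|T^n|_{E_r'}\bigr\|\longrightarrow0.
\end{equation}
Let $P_k$ be the space of holomorphic functions $u$ on $\wt X$ such that
$u(x)=O\bigl((1+|x|)^k\bigr)$.

\begin{lemma}\label{finite}
Each $P_k$ is finite-dimensional.
\end{lemma}

\begin{proof}
Put $r=\Lambda^{-k}$, and let $u\in P_k$ vanish at $x_0$. Then $u|_B=T^nu_n$,
where $u_n=(u\circ F^n)|_B$ has norm $O(r^{-n})$. Project this equality to
$E_r'$ and let $n\to\infty$. By \eqref{riesz}, we get $u|_B\in E_r$. Since
$u|_B$ determines $u$, we have $\dim P_k\leq1+\dim E_r$.
\end{proof}

\begin{lemma}\label{embedding}
For some $k$, there is a proper holomorphic embedding $\psi\colon\wt X\to\C^m$
whose components belong to $P_k$.
\end{lemma}

\begin{proof}
Put $r=\Lambda^{-1}$. If $u\in E_r'$, then $u=(T^nu)\circ F^n$ near $x_0$, so
Cauchy's estimate and \eqref{riesz} give
$\|du_{x_0}\|\leq C\Lambda^n\|T^nu\|\to0$. Since $E$ contains local coordinates
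at $x_0$, a basis of $E_r$ therefore defines a map $\psi\colon B\to\C^m$ which
embeds a neighborhood of $x_0$. It satisfies $\psi\circ F^{-1}=S\psi$ for an
invertible matrix $S$. Hence the formulas
\begin{equation}\label{extension}
  \psi(x)=S^{-n}\psi(F^{-n}x),\qquad x\in F^n(B),
\end{equation}
extend $\psi$ consistently to $\wt X$, and the relation
$\psi\circ F^{-1}=S\psi$ persists. The extension is an injective immersion,
because $F^{-n}$ eventually moves any two points into the embedded
neighborhood. Choose $k$ with $\|S^{-1}\|\leq\lambda^k$. By \eqref{extension},
$\|\psi(x)\|\leq C\lambda^{kn}$ whenever $|x|<\lambda^n$, so the components of
$\psi$ lie in $P_k$.

It remains to check properness. The image of $\psi$ spans $\C^m$, and
$S^n\psi(x)\to\psi(x_0)=0$ for every $x$, so $S^n\to0$. By injectivity,
$\|\psi\|\geq c>0$ on the compact shell $\{1\leq|x|\leq\Lambda\}$. For
$|x|\geq1$, take the largest $n$ with $|F^{-n}x|\geq1$. Then $F^{-n}x$ lies in
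the shell, so $\|\psi(x)\|\geq c/\|S^n\|$, and $n\to\infty$ as $|x|\to\infty$.
\end{proof}

Fix such a $k$, and let $W=P_k^*$, which is finite-dimensional by
Lemma~\ref{finite}. Every $g$ in the group $\langle\Pi,F\rangle$ is holomorphic
and Lipschitz, so $u\mapsto u\circ g$ preserves $P_k$. This group therefore
acts linearly on $W$, and the evaluation map
\[
  \iota\colon\wt X\to W,\qquad \iota(x)(u)=u(x),
\]
is equivariant. As $\psi$ is the composition of $\iota$ with a linear map,
$\iota$ is also a proper holomorphic embedding. From now on we regard $\wt X$
as a closed complex submanifold of $W$, and $\langle\Pi,F\rangle$ as a subgroup
of $\GL(W)$.

Give $\GL(W)$ the \emph{real} Zariski topology, defined by polynomials in the
real and imaginary parts of the matrix entries. Let $U$ be the identity
component, in this topology, of the closure of $\Pi$. It is an irreducible
closed normal subgroup of finite index in that closure
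\cite[Chapter~5]{Weh73}. Thus $\Gamma=\Pi\cap U$ has finite index in $\Pi$ and
is Zariski dense in $U$. From $F\Pi F^{-1}\subseteq\Pi$ we get
$FUF^{-1}\subseteq U$. Equality holds, since the descending chain of Zariski
closed sets $F^nUF^{-n}$ stabilizes.

\begin{lemma}\label{unipotent}
Every element of $U$ is unipotent.
\end{lemma}

\begin{proof}
Fix $n\geq1$ and a compact set $D\subset\wt X$ with $\Pi D=\wt X$. The set
$\Pi F^n$ of lifts of $f^n$ is invariant under conjugation by $\Pi$. Each of
its elements has a fixed point in $\wt X$, being the inverse of a contraction,
and so is conjugate to an element $\gamma F^n$ with a fixed point in $D$. For
such an element $\gamma(F^nD)$ meets $D$, which leaves finitely many choices of
$\gamma$.

Consequently the polynomial $g\mapsto\tr(gF^n)$ takes finitely many values on
$\Pi$, hence on $U$. Since $U$ is irreducible, it is constant there:
\[
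  \tr\bigl((g-I)F^n\bigr)=0\qquad\text{for all }g\in U,\ n\geq1.
\]
As $F$ is invertible, the Cayley--Hamilton theorem expresses $I$ as a linear
combination of positive powers of $F$. So $\tr g=\tr I$ for every $g\in U$.
Applying this to the powers of $g$, we see from Newton's identities that $g$
has the same characteristic polynomial as $I$.
\end{proof}

We need the following elementary result of Mal'cev
(cf.\ \cite[Theorem~2.1]{Rag72}), and we recall its standard proof.

\begin{theorem}[Mal'cev]\label{malcev}
Let $U$ be a Zariski closed group of unipotent real matrices, and let $\Gamma$
be a Zariski dense subgroup. Then $U$ is nilpotent, and $U=\Gamma K$ for some
compact set $K\subset U$.
\end{theorem}

\begin{proof}
Like every real unipotent algebraic group, $U$ is a connected, simply connected
nilpotent Lie group on which $\log$ is polynomial. The quotients $U_i/U_{i+1}$
of its lower central series $U=U_1\supseteq U_2\supseteq\cdots$ are real vector
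spaces. Linear forms on $U_1/U_2$ are polynomials on $U$, so the image of
$\Gamma$ spans $U_1/U_2$. Taking iterated commutators, we find that the image
of $\Gamma\cap U_i$ spans $U_i/U_{i+1}$. Hence
$U_i=(\Gamma\cap U_i)U_{i+1}K_i$ with $K_i\subset U_i$ compact, and
$U=\Gamma K_s\cdots K_1$ once $U_{s+1}$ is trivial.
\end{proof}

Now define
\[
  G=\{g\in U: g\wt X=\wt X\}.
\]
This nilpotent group contains $\Gamma$ and is normalized by $\Pi$ and $F$.
Since $\wt X$ is a closed complex submanifold of $W$, the group $G$ is closed
in $\GL(W)$ in the usual topology. It is therefore a Lie group, and it acts
smoothly on $\wt X$ by biholomorphisms.

\begin{lemma}\label{transitive}
The action of $G$ on $\wt X$ is simply transitive.
\end{lemma}

\begin{proof}
Intersecting the compact set of Theorem~\ref{malcev} with $G$, we have
$G=\Gamma K$ with $K\subset G$ compact. The orbit $Gx_0=\Gamma Kx_0$ is a
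locally finite union of compact sets, so it is closed. Since $\Gamma$ acts
cocompactly, every point of $\wt X$ is within some fixed distance $R$ of
$Gx_0$. But $F^{-n}(Gx_0)=Gx_0$, so $R$ may be replaced by $\lambda^{-n}R$ for
any $n$. Hence $Gx_0=\wt X$.

If an element of $\gamma K$ fixes $x_0$, then $\gamma^{-1}x_0\in Kx_0$, which
holds for only finitely many $\gamma\in\Gamma$. So the stabilizer of $x_0$ is
bounded. It is trivial, because a unipotent matrix with bounded powers is the
identity.
\end{proof}

The orbit map $g\mapsto gx_0$ is a smooth bijection of constant rank, hence a
diffeomorphism $G\to\wt X$. In particular, $G$ is connected and simply
connected. Identify $G$ with $\wt X$ by this map. Then $G$ acquires an
integrable complex structure preserved by the left translations, by $\Pi$ and
by $F$.

Write $\gamma\in\Pi$ as $\gamma=ab$, where $a\in G$ and $bx_0=x_0$. Then $b$
normalizes $G$, and for all $g\in G$,
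\[
  \gamma(gx_0)=a\,(bgb^{-1})\,x_0,\qquad F(gx_0)=(FgF^{-1})\,x_0.
\]
The first formula places $\Pi$ in $G\rtimes\Aut(G)$. Its image in $\Aut(G)$ is
finite, because $\Gamma$ acts by translations. Thus $N=\Pi\backslash G$ is a
complex infra-nilmanifold, and our identification descends to a biholomorphism
$h\colon X\to N$. The second formula identifies $F$ with the automorphism
$A(g)=FgF^{-1}$ of $G$. This automorphism is holomorphic and satisfies
$A\Pi A^{-1}\subseteq\Pi$. Its derivative at the identity is conjugate to
$DF_{x_0}$, so all its eigenvalues have modulus at least $\lambda$. Therefore
$\alpha=h\circ f\circ h^{-1}$, the map induced by $A$, is a holomorphic affine
expanding endomorphism of $N$. \qed

\end{document}
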